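\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{remarks}[remark]{Remarks}
\newtheorem{example}{Example}[section]

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

\title[The optimal bound on the transport speed]{The optimal lower bound on the transport speed in pulsating Frenkel-Kontorova models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the over-damped Frenkel-Kontorova chain in an asymmetric potential which is alternately off and on for a time $\tau$. We determine the least transport speed compatible with the steepness and asymmetry assumption of Rabar and Slijep\v{c}evi\'{c}. The formula is exact once $\tau$ exceeds an explicit value, and the lower bound holds for all $\tau$ under a weaker steepness assumption, whose constant is optimal. The deviation from the leading term $\alpha/(2\tau)$, where $\alpha$ is the asymmetry, is estimated from both sides for every convex interaction and every non-integer mean spacing. For spacings of bounded type its sharp order is $\tau^{-3/2}$, in place of $\tau^{-9/8}$. For these spacings, and potentials steep on both sides, the pulse frequency which maximizes work is of order $\alpha^2$, rather than the predicted $\alpha^8$. We also show that for every potential and every irrational spacing the displacement per period converges as $\tau\to\infty$. The main tool is comparison with a threshold dynamics for hull functions.
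\end{abstract}

\maketitle

\section{Introduction}

A ratchet is a spatially periodic system in which unbiased forcing produces directed motion (see \cite{Reimann} for a survey). We ask how fast this motion must be in a basic deterministic example, the generalized Frenkel-Kontorova chain with a pulsating potential:
\begin{equation}\label{r:chain}
\frac{d}{dt}u_k=W'(u_{k+1}-u_k)-W'(u_k-u_{k-1})+K(t)V'(u_k),\qquad k\in\Z.
\end{equation}
Throughout, $W$ and $V$ are of class $C^2$, $\inf W''>0$, and $V$ has period $1$. The pulse $K$ has period $2\tau$. It vanishes on $[0,\tau)$, the \emph{off-phase}, and equals $\kappa>0$ on $[\tau,2\tau)$, the \emph{on-phase}. All configurations within bounded distance of $k\mapsto k\rho$ drift with the same \emph{transport speed} $v(\rho,\tau)$. The number $\rho$ is their \emph{mean spacing}.

Flor\'{\i}a, Baesens and G\'omez-Garde\~nes \cite{FBG} showed that suitably asymmetric potentials produce transport when the chain relaxes completely in each phase (see \cite{FMFF} for a pulsating coupling). For finite $\tau$, the best lower bound we know of is due to Rabar and Slijep\v{c}evi\'{c} \cite{RS}. They assume that $\kappa V'$ is large enough on an interval of length $1/2+\alpha$, and estimate Wasserstein distances between evolving measures. For large $\tau$ their bound is at best $\alpha/(2\tau)-c\tau^{-9/8}$. It led them to suggest that the speed is maximal at a frequency of order $\alpha^8$, and to ask for a more precise analysis. They also pointed out that their bound appears far from optimal.

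We find the optimal bound. It is the speed of a simple scheme, in which a staircase configuration relaxes without the potential and is then rounded back to a staircase. We determine how far this speed can fall below $\alpha/(2\tau)$ in terms of the convergents of $\rho$, and deduce the sharp threshold in $\alpha$ for rational $\rho$ and the order of the optimal frequency. In contrast to the speed, our criterion for the onset of transport is the same for all irrational $\rho$. Finally, we drop the steepness assumption altogether, and identify the limit of $2\tau v(\rho,\tau)$ for irrational $\rho$.

The proofs use several known ideas. Order preservation is Middleton's no-passing rule \cite{Middleton}. Gradient flows of hull functions appear in \cite{KLR,SL}, and hull functions for periodically driven chains in \cite{Qin}. Alternating diffusion and rounding is the threshold dynamics of Merriman, Bence and Osher \cite{MBO}. Our gradient estimate is a lattice version of the doubling of variables of Kruzhkov and of Andrews and Clutterbuck \cite{AC}. The division of the argument into an off-phase, an on-phase and a number-theoretical step follows \cite{RS}. The three steps are stated in Section \ref{s:outline}.

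\section{Statement of the results and optimal work}\label{s:results}

We take the existence of the transport speed from \cite[Theorem 2.1]{RS}. There is a number $v(\rho,\tau)$ with the following property: if $n$ is an integer and a solution of \eqref{r:chain} satisfies $|u_{j+k}(0)-u_j(0)-k\rho|\le n$ for all $j,k$, then
\begin{equation}\label{r:speed}
|u_k(2l\tau)-u_k(0)-2l\tau\, v(\rho,\tau)|\le n+2\qquad\text{for all integers } k \text{ and } l\ge1.
\end{equation}
For integer $\rho$ there is no transport \cite{FBG,RS}, so we always assume $\rho\notin\Z$. We write $\|x\|$ for the distance from $x$ to $\Z$, and $\vee$, $\wedge$ for maximum and minimum. With $m=\lfloor\rho\rfloor$, let
\[
\delta^-=\min_{[m,m+1]}W'',\qquad \delta^+=\max_{[m,m+1]}W'',\qquad \Gamma=W'(m+1)-W'(m).
\]
Given $0<\alpha<1/2$ and $\beta\ge0$, our steepness and asymmetry assumption is that
\begin{equation}\label{r:A}
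\kappa V'\ge\Gamma+\beta\quad\text{on a closed interval of length }1/2+\alpha.
\end{equation}
The assumption of \cite{RS} is stronger: there $\beta>0$, and $\Gamma$ is replaced by the maximum of $W''$ on $[\rho-1,\rho+1]$. The best possible lower bound on the speed is
\[
v_*(\rho,\tau)=\inf\{v(\rho,\tau): V\text{ satisfies \eqref{r:A}}\}.
\]

Let $g_t(x)=u_0(t)$, where $u$ solves \eqref{r:chain} with $K\equiv0$ and $u_k(0)=\lfloor x+k\rho\rfloor+1/2$. The function $g_t$ is non-decreasing and does not depend on $V$. Put
\[
D_\tau(y)=\inf\{x: g_\tau(x)>y\},\qquad E(\rho,\tau)=\sup_x|g_\tau(x)-x|,
\]
so that $|D_\tau(y)-y|\le E(\rho,\tau)$ for all $y$. Incomplete relaxation in the on-phase is measured by
\begin{equation}\label{d:r}
r_{\ell,\beta}(\tau)=\min_{0\le t\le\tau}\Big[\ell\big(2e^{-\delta^-t}-e^{-2\delta^-t}\big)-\beta(\tau-t)\Big]\vee0,\qquad r=r_{1/2+\alpha,\beta}(\tau).
\end{equation}
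We always have $r\le2e^{-\delta^-\tau}$. Moreover $r=0$ if $\beta\tau\ge1/2+\alpha$ (take $t=0$), and also if $\beta>0$ and $\delta^-\tau\ge1+\ln(1\vee2\delta^-/\beta)$ (take $t=\tau-1/\delta^-$). Our main result is the following.

\begin{theorem}\label{t:main}
For all $\tau>0$, every $V$ satisfying \eqref{r:A} has
\begin{equation}\label{r:main}
v(\rho,\tau)\ge\frac{D_\tau(\alpha-r)}{2\tau}\ge\frac{\alpha-r-E(\rho,\tau)}{2\tau}.
\end{equation}
Conversely, $v_*(\rho,\tau)\le D_\tau(\alpha)/(2\tau)$. In particular,
\[
v_*(\rho,\tau)=\frac{D_\tau(\alpha)}{2\tau}\qquad\text{whenever }r=0.
\]
In the standard case $W(x)=\delta x^2/2$, with $I_k$ the modified Bessel functions,
\begin{equation}\label{r:bessel}
D_\tau(\alpha)=\inf\Big\{x\ge0:\sum_{k\in\Z,\ \|k\rho\|\le x}e^{-2\delta\tau}I_k(2\delta\tau)>2\alpha\Big\}.
\end{equation}
\end{theorem}

Thus in the standard case the least displacement per period is the $2\alpha$-quantile of $\|\rho X_\tau\|$, where $X_t$ is the random walk on $\Z$ which starts at $0$ and jumps to each neighbour at rate $\delta$.

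To estimate $E$, let $1=q_0<q_1<\dots$ be the distinct denominators of the convergents of $\rho$. For rational $\rho$ the list ends with the denominator of $\rho$, and we put $q_n=\infty$ afterwards. Define
\[
\Theta(\rho,s)=\max_{n\ge0}\ \frac1{q_n}\exp\Big(-\frac{s}{q_{n+1}^2}\Big).
\]

\begin{theorem}\label{t:error}
For all $\tau>0$,
\begin{equation}\label{r:twosided}
\frac1{50}\,\Theta(\rho,500\,\delta^+\tau)\le E(\rho,\tau)\le40\,\Theta(\rho,\delta^-\tau/3),
\end{equation}
and for all relatively prime $p,q$ with $q\ge1$,
\begin{equation}\label{r:simple}
E(\rho,\tau)\le\frac1{2q}+\frac{|q\rho-p|}{2}+\frac{q}{4\sqrt{2\pi\delta^-\tau}}.
\end{equation}
If $\rho$ is irrational, then for any $0<\alpha_1<\alpha_2<1/2$,
\begin{equation}\label{r:attained}
\sup_{\alpha_1<\alpha<\alpha_2}\big(\alpha-D_\tau(\alpha)\big)=(1+o(1))\,E(\rho,\tau)\qquad\text{as }\tau\to\infty.
\end{equation}
\end{theorem}

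By \eqref{r:attained}, the error term $E$ in \eqref{r:main} is asymptotically attained in every interval of asymmetries.

\begin{corollary}\label{c:asym}
Assume \eqref{r:A}. Let $q$ be the denominator of $\rho$, with $q=\infty$ if $\rho$ is irrational.

(i) We have $v(\rho,\tau)>0$ as soon as
\[
\alpha>\frac1{2q}+\frac1{\sqrt{8\pi\delta^-\tau}}+r.
\]

(ii) If $q<\infty$ and $q\alpha+1/2\notin\Z$, then $2\tau v_*(\rho,\tau)=\lfloor q\alpha+1/2\rfloor/q$ for all large $\tau$. In particular the threshold $1/(2q)$ in (i) is sharp.

(iii) If $\rho$ is irrational, then $2\tau v_*(\rho,\tau)\to\alpha$ as $\tau\to\infty$. For $\nu\ge1$, we have $E(\rho,\tau)=\mathcal O(\tau^{-1/(2\nu)})$ if and only if $q_{n+1}=\mathcal O(q_n^\nu)$. If $\rho$ is of bounded type, which is the case $\nu=1$, there is $C=C(\rho,\delta^-)$ such that for all $\tau>0$,
\[
v(\rho,\tau)\ge\frac\alpha2\,\tau^{-1}-C\tau^{-3/2}.
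\]

(iv) For almost every $\rho$, the estimate $E(\rho,\tau)=\mathcal O(\tau^{-1/2}(\ln\tau)^{1+\ve})$ holds for all $\ve>0$, and fails for $\ve=0$.
\end{corollary}

\begin{example}
Take the data of \cite[Example 2.1]{RS}: $W(x)=x^2/2$, and $\kappa V'\ge2$ on $[0,0.9]$. Then $\alpha=0.4$, $\Gamma=\beta=1$, and $r=0$ for $\tau\ge0.9$. It is shown there that $v(\rho,5000)$ is at least about $6.6\cdot10^{-8}$ if $\rho$ has a convergent with denominator $13$. For the same data, \eqref{r:main} and \eqref{r:simple} give $v(\rho,5000)\ge3\cdot10^{-5}$. Corollary \ref{c:asym}, (i) gives transport for every $\rho\notin\Z$ and every $\tau\ge2$.
\end{example}

\begin{remarks}
(i) The bound of \cite[Theorem 2.2]{RS} reads
\[
2\tau v\ge\alpha-2d^{1/2}+2d-\tfrac12\big[(1/2+\alpha-\beta\tau-2d^{1/2})\vee0\big]^2,
\]
where $d=\frac14\wedge\inf_{p/q}\big(\frac1{4q}+\frac14|q\rho-p|+q\sigma/\sqrt{12}\big)$ with an explicit $\sigma\ge(2\delta^-\tau+1)^{-1/2}$. It is negative if $d=1/4$. If $d<1/4$, then $d\ge(\sigma/\sqrt{12})^{1/2}$ forces $\delta^-\tau>10$, and hence $r+\frac14(2\pi\delta^-\tau)^{-1/2}\le\sigma/\sqrt3$. Now \eqref{r:main} and \eqref{r:simple} give $2\tau v\ge\alpha-2d$. So the new bound is strictly better whenever the earlier one is positive.

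(ii) In the standard case, with $\rho$ irrational and $r=0$, formula \eqref{r:bessel} shows that $v_*>0$ if and only if $e^{-2\delta\tau}I_0(2\delta\tau)<2\alpha$. As $\alpha\to0$ the onset is thus at $\delta\tau\sim1/(16\pi\alpha^2)$, whatever the arithmetic of $\rho$.

(iii) The error is also attained for fixed generic $\alpha$. Indeed, $\alpha-D_\tau(\alpha)$ is lower semi-continuous in $\alpha$. By \eqref{r:attained} and the Baire theorem, for irrational $\rho$ and any sequence $\tau_j\to\infty$, a residual set of $\alpha$ satisfies $\alpha-D_{\tau_j}(\alpha)>E(\rho,\tau_j)/2$ for infinitely many $j$.
\end{remarks}

We next remove the assumption \eqref{r:A}. Let $A(t)$ be the average over $x\in[0,1]$ of $u_0(t)-x$, where $u$ solves \eqref{r:chain} with $K\equiv\kappa$ and $u_k(0)=x+k\rho$.

\begin{theorem}\label{t:general}
(i) For every $V$ and every $\tau>0$, we have $|2\tau v(\rho,\tau)|\le1$ and
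\[
|2\tau v(\rho,\tau)-A(\tau)|\le80\,\Theta(\rho,\delta^-\tau/3).
\]

(ii) For every $V$ and every irrational $\rho$, the limit $A(\infty)=\lim_{t\to\infty}A(t)$ exists, and $\lim_{\tau\to\infty}2\tau v(\rho,\tau)=A(\infty)$.

(iii) Let $\rho$ be irrational, $0<\alpha<1/2$ and $0<\Gamma'<\Gamma$. There is a $V$ with $\kappa V'\ge\Gamma'$ on an interval of length $1/2+\alpha$, such that
\[
\lim_{\tau\to\infty}2\tau v(\rho,\tau)\le\alpha-\frac{\|\rho\|(\Gamma-\Gamma')}{4\delta^+}.
\]
\end{theorem}

By (iii), the constant $\Gamma$ in \eqref{r:A} cannot be lowered. With any smaller constant the leading term $\alpha/(2\tau)$ is lost, and for small $\alpha$ the chain can move backwards.

We turn to optimal work, understood as in \cite{RS} as maximal speed. Put $v_{\max}=\sup_\tau v(\rho,\tau)$. Call $\tau$ \emph{efficient} if $v(\rho,\tau)\ge v_{\max}/2$; this includes every maximizer.

\begin{corollary}\label{c:work}
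Let $\rho$ be of bounded type. There are $c,C>0$, depending only on $W$ and $\rho$, such that the following holds whenever $\alpha\le1/8$ and $V$ satisfies \eqref{r:A}.

(i) $v_{\max}\ge c\alpha^3$, and every efficient $\tau$ satisfies $1/\tau\ge c\alpha^3$.

(ii) If in addition $\kappa V'\le-2\Gamma$ on an interval of length $1/2-2\alpha$, then $v_{\max}\le C\alpha^3$, and every efficient $\tau$ satisfies $c\alpha^2\le1/\tau\le C\alpha^2$.

For almost every $\rho$ and every $\ve>0$, the same holds with $c_\ve\alpha^\ve$ and $C_\ve\alpha^{-\ve}$ in place of $c$ and $C$.
\end{corollary}

Part (i) rules out the order $\alpha^8$ for all potentials satisfying \eqref{r:A}. The extra condition in (ii) ensures that $\alpha$ is the true asymmetry of $V$ up to a factor $2$, whereas \eqref{r:A} bounds it only from below.

\section{Outline of the paper}\label{s:outline}

Replacing $u_k$ by $u_k-km$ and $W$ by $W(\cdot+m)$, we assume from now on that $0<\rho<1$. Let $\cH$ be the set of \emph{hull functions}, that is, of non-decreasing $h:\R\to\R$ with $h(x+1)=h(x)+1$. They are defined at every point and need not be continuous. We write $\osc=\sup-\inf$ and
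\[
\mean h=\int_0^1(h(x)-x)\,dx.
\]
For $h\in\cH$ we have $\osc(h-\id)\le1$ and $\mean{h(\cdot+s)}=\mean h+s$. As $h(x)$ lies between the integrals of $h$ over $[x-1,x]$ and $[x,x+1]$, we also have
\begin{equation}\label{r:half}
|h(x)-x-\mean h|\le1/2.
\end{equation}
The configurations $u_k(t)=h_t(x+k\rho)$ solve \eqref{r:chain} for all $x$ exactly when
\begin{equation}\label{r:hull}
\begin{gathered}
\partial_th=\cN h+K(t)V'(h),\\
\cN h(x)=W'\big(h(x+\rho)-h(x)\big)-W'\big(h(x)-h(x-\rho)\big).
\end{gathered}
\end{equation}
For $h\in\cH$ both arguments of $W'$ lie in $[0,1]$, so $|\cN h|\le\Gamma$. We modify $W$ outside $[0,1]$ so that $\delta^-\le W''\le\delta^+$ everywhere. This is harmless, as $\cH$ will be invariant. Then \eqref{r:hull} is a globally Lipschitz differential equation for $h-\id$ in the space of bounded $1$-periodic functions. Let $\Phi_t$ and $\Psi_t$ be its flows for $K\equiv0$ and $K\equiv\kappa$, and let $T=\Psi_\tau\Phi_\tau$.

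By the \emph{maximum principle} we mean the following fact. Let $w_i(t)$ be a family of functions on $[0,t_0]$, uniformly bounded and uniformly Lipschitz, with $w_i(0)\le0$. Suppose that for each $i$ we have $\dot w_i\le C\sup_jw_j$ at almost every time at which $w_i>0$. Then all $w_i\le0$. This is the Gronwall inequality for $\sup_jw_j\vee0$.

Applied to differences, the maximum principle shows that a subsolution of \eqref{r:hull} which starts below a solution stays below it. Thus $\Phi_t$ and $\Psi_t$ preserve order. They commute with translations $h\mapsto h(\cdot+s)$, and therefore preserve $\cH$. The one-sided limits $h_t(x\pm)$ of a solution in $\cH$ again solve \eqref{r:hull}, by dominated convergence in the integrated equation. The flow $\Phi_t$ commutes with adding constants, and preserves $\mean h$ because $\int_0^1\cN h=0$. By \eqref{r:speed},
\begin{equation}\label{r:v}
2\tau v(\rho,\tau)=\lim_{n\to\infty}\frac{\mean{T^nh}}{n}\qquad\text{for every }h\in\cH.
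\end{equation}
The \emph{reflection} $h\mapsto-h(-\,\cdot)$ maps solutions for $V$ to solutions for $V(-\,\cdot)$, and reverses the speed. It follows that $g_t=\Phi_t(\lfloor\cdot\rfloor+1/2)$ is right-continuous, and that
\begin{equation}\label{r:odd}
g_t(-x)=-g_t(x-),\qquad E(\rho,t)=\sup(g_t-\id)=\tfrac12\osc(g_t-\id).
\end{equation}

The first step describes $g_\tau$, and is proved in Section \ref{s:off}. We abbreviate
\[
\gamma(t)=(2\pi\delta^-t)^{-1/2}.
\]

\begin{proposition}\label{p:off}
The measure $dg_\tau$ on $\R/\Z$ is the image under $k\mapsto k\rho$ of a probability distribution $(P_k)_{k\in\Z}$ which is even, non-increasing in $|k|$, and satisfies
\[
\sum_kk^2P_k\le2\delta^+\tau,\qquad(1+24\delta^+\tau)^{-1/2}\le P_0\le\gamma(\tau).
\]
In the standard case, $P_k=e^{-2\delta\tau}I_k(2\delta\tau)$.
\end{proposition}

The second step says that the on-phase carries a staircase across the steep part of the potential. It is proved in Section \ref{s:on}, where we also deduce Theorem \ref{t:main}.

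\begin{proposition}\label{p:on}
Let $0<\ell<1$ and $\beta\ge0$. If $\kappa V'\ge\Gamma+\beta$ on $[a,a+\ell]$, then
\[
\Psi_\tau(a+\lfloor\cdot\rfloor)\ge a+\ell-r_{\ell,\beta}(\tau)+\lfloor\cdot\rfloor.
\]
If $\kappa V'\le-\Gamma-\beta$ on $[a-\ell,a]$, then $\Psi_\tau(a+\lceil\cdot\rceil)\le a-\ell+r_{\ell,\beta}(\tau)+\lceil\cdot\rceil$.
\end{proposition}

The third step bounds the distance of the relaxed chain from a straight one.

\begin{proposition}\label{p:osc}
For all $h\in\cH$, $\tau>0$, and relatively prime $p,q$ with $q\ge1$,
\[
\osc(\Phi_\tau h-\id)\le\Big(\frac1q+|q\rho-p|+\frac q2\,\gamma(\tau)\Big)\wedge80\,\Theta(\rho,\delta^-\tau/3).
\]
\end{proposition}

We prove it, together with Theorem \ref{t:error}, in Section \ref{s:osc}. Theorem \ref{t:general} is proved in Section \ref{s:general}, and the corollaries in Section \ref{s:cor}.

\section{Dynamics in the off-phase}\label{s:off}

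For a sequence $U$, write $\Delta U_k=U_{k+1}-2U_k+U_{k-1}$. The following estimate requires no regularity of the coefficients, which is why it applies to every $W$.

\begin{lemma}\label{l:gradient}
Let $U$ be a bounded solution of $\dot U_k=c_k(t)\Delta U_k$, $k\in\Z$, where $\delta^-\le c_k\le\delta^+$. Then $\sup_kU_k$ is non-increasing, $\inf_kU_k$ is non-decreasing, and
\[
|U_{k+1}(t)-U_k(t)|\le\gamma(t)\osc U(0).
\]
\end{lemma}

\begin{proof}
The monotonicity follows from the maximum principle. For the estimate we may assume $\osc U(0)=1$. Let $z$ be the bounded solution of $\dot z=2\delta^-\Delta z$ with $z_j(0)=\operatorname{sign}j$. Both $z$ and $\Delta z$ are odd solutions of this equation. Initially $\Delta z_j\le0$ for $j\ge1$, so this holds at all times.

For $k\in\Z$ and $j\ge0$, put $w_{k,j}=U_{k+j}-U_k-z_j$. Then $w_{k,0}=0$, $w_{k,j}(0)\le0$, and for $j\ge1$,
\begin{align*}
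\dot w_{k,j}={}&c_{k+j}(w_{k,j+1}+w_{k,j-1}-2w_{k,j})+c_k(w_{k-1,j+1}+w_{k+1,j-1}-2w_{k,j})\\
&+(c_{k+j}+c_k-2\delta^-)\Delta z_j.
\end{align*}
The last term is non-positive, so $w\le0$ by the maximum principle. The same applies to $-U$, and hence $|U_{k+1}-U_k|\le z_1$. Now $z_1$ is the sum of the values at $0$ and $1$ of the kernel of $e^{2\delta^-t\Delta}$. Substituting $y=\sin(\theta/2)$ in its Fourier representation, we get
\begin{align*}
z_1(t)&=\frac1{2\pi}\int_{-\pi}^{\pi}(1+\cos\theta)e^{-8\delta^-t\sin^2(\theta/2)}d\theta\\
&=\frac2\pi\int_{-1}^1\sqrt{1-y^2}\,e^{-8\delta^-ty^2}dy\le\gamma(t).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:off}]
Put $u_k^\pm(t)=g_t(k\rho\pm)$ and $s_k^\pm=u^\pm_{k+1}-u^\pm_k$, and let $c_k=\int_0^1W''(\theta s_k^++(1-\theta)s_k^-)\,d\theta$. By \eqref{r:odd} we have $s_k^-=s^+_{-1-k}$, so $c_{-1-k}=c_k$. The jumps $J_k=u_k^+-u_k^-$ solve
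\begin{equation}\label{r:jump}
\dot J_k=c_k(J_{k+1}-J_k)-c_{k-1}(J_k-J_{k-1}).
\end{equation}
Initially $J_k=1$ if $k\rho\in\Z$, and $J_k=0$ otherwise.

Let $P$ solve \eqref{r:jump} with a unit mass at $0$ as initial condition. It exists in $\ell^1(\Z)$ with the weight $1+k^2$, where the right-hand side is a bounded operator. It is non-negative, even, and has sum $1$. If $\rho$ is irrational, then $J=P$ by uniqueness. If $\rho$ has denominator $q$, then $c_k$ is $q$-periodic, and $J_k=\sum_jP_{k+jq}$. In both cases the jumps of $g_t$ at the points $k\rho$ of $\R/\Z$ add up to $1$, so $dg_t$ is the image of $P$. In the standard case $c_k=\delta$, and $P$ is the discrete heat kernel.

The differences $w_k=P_k-P_{k+1}$ satisfy $\dot w_k=c_{k-1}w_{k-1}-2c_kw_k+c_{k+1}w_{k+1}$. For $k=0$ this reads $\dot w_0=-3c_0w_0+c_1w_1$, by symmetry. Hence $w_k\ge0$ for $k\ge0$ by the maximum principle, and $(2k+1)w_k\ge0$ for all $k$. Summation by parts gives
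\[
\frac d{dt}\sum_kk^2P_k=\sum_kc_k(2k+1)w_k\le\delta^+\sum_k(2k+1)w_k=2\delta^+.
\]
The probability density equal to $P_k$ on $[k-1/2,k+1/2)$ therefore has second moment at most $2\delta^+t+1/12$. It is bounded by $P_0$, so its second moment is at least $1/(12P_0^2)$. This gives the lower bound on $P_0$. The upper bound is Lemma \ref{l:gradient} for $U_k=\sum_{j\le k}P_j$, which solves $\dot U_k=c_k\Delta U_k$.
\end{proof}

\section{Dynamics in the on-phase}\label{s:on}

In a staircase, only the first particle of a step containing at least two particles feels the full backward force $\Gamma$. Its neighbours can advance and pull it along, which allows us to take $\beta=0$.

\begin{proof}[Proof of Proposition \ref{p:on}]
The second claim is the reflection of the first. Let $b=a+\ell$, and suppose that $h\in\cH$ takes values in $[a,b]+\Z$. With $s_+=h(x+\rho)-h(x)$ and $s_-=h(x)-h(x-\rho)$, we have
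\begin{equation}\label{r:force}
\begin{aligned}
\cN h+\kappa V'(h)&\ge\big(W'(s_+)-W'(0)\big)+\big(W'(1)-W'(s_-)\big)+\beta\\
&\ge\delta^-(s_++1-s_-)+\beta\ge\beta.
\end{aligned}
\end{equation}
Put $y(t)=\ell(2e^{-\delta^-t}-e^{-2\delta^-t})$ and $z(t)=\ell e^{-\delta^-t}$, so that $0\le z\le y\le\ell$. With $\{x\}$ the fractional part, define
\[
\underline h_t(x)=b+\lfloor x\rfloor-\begin{cases}y(t),&\{x\}<\|\rho\|,\\ z(t),&\{x\}\ge\|\rho\|.\end{cases}
\]
This is a hull function with values in $[a,b]+\Z$, and $\underline h_0=a+\lfloor\cdot\rfloor$.

If $\{x\}<\|\rho\|$, then $\lfloor x+\rho\rfloor=\lfloor x\rfloor=\lfloor x-\rho\rfloor+1$ and $\{x\pm\rho\}\ge\|\rho\|$. Thus $s_+=1-s_-=y-z$, while $\partial_t\underline h=-\dot y=2\delta^-(y-z)$. If $\{x\}\ge\|\rho\|$, then either $\{x\}\ge1-\rho$ and $s_+\ge1-(y-z)$, or $\{x\}\ge\rho$ and $s_-\le y-z$. Thus $s_++1-s_-\ge1-y+z\ge z$, while $\partial_t\underline h=\delta^-z$. By \eqref{r:force}, $\underline h$ is a subsolution, so
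\[
\Psi_t(a+\lfloor\cdot\rfloor)\ge b-y(t)+\lfloor\cdot\rfloor.
\]
From any time $t\le\tau$ we may continue with $t'\mapsto b-[(y(t)-\beta(t'-t))\vee0]+\lfloor\cdot\rfloor$, which is also a subsolution by \eqref{r:force}. Optimizing over $t$ gives the claim.
\end{proof}

\begin{lemma}\label{l:compare}
Let $0<\ell<1$ and $\beta\ge0$.

(i) If $\kappa V'\ge\Gamma+\beta$ on an interval of length $\ell$, then $2\tau v\ge D_\tau(\ell-1/2-r_{\ell,\beta}(\tau))$.

(ii) If $\kappa V'\le-\Gamma-\beta$ on an interval of length $\ell$, and $y=1/2-\ell+r_{\ell,\beta}(\tau)$, then
\[
2\tau v\le\inf\{x:g_\tau(x)\ge y\}\le D_\tau(y).
\]
\end{lemma}

\begin{proof}
(i) Let the interval be $[a,a+\ell]$. Put $y=\ell-1/2-r_{\ell,\beta}(\tau)$, $D=D_\tau(y)$, and $h=a+y+1/2+\lfloor\cdot\rfloor$. By the definition of $D$ we have $g_\tau(D-)\le y$, so $g_\tau(-D)\ge-y$ by \eqref{r:odd}. Since $g_\tau\in\cH$, it follows that
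\[
\Phi_\tau h(x)=a+y+g_\tau(x)\ge a+\lfloor x+D\rfloor\qquad\text{for all }x.
\]
Proposition \ref{p:on} now gives $Th\ge h(\cdot+D)$. By induction $T^nh\ge h(\cdot+nD)$, and \eqref{r:v} gives $2\tau v\ge D$.

(ii) Applying (i) to $V(-\,\cdot)$ and using \eqref{r:odd}, we obtain
\[
2\tau v\le-D_\tau(-y)=\sup\{x:g_\tau(x-)<y\}=\inf\{x:g_\tau(x)\ge y\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The bound \eqref{r:main} is Lemma \ref{l:compare}, (i) with $\ell=1/2+\alpha$. For the converse, let $0<\ve<1/2-\alpha$, and take disjoint closed arcs in $\R/\Z$ of lengths $1/2+\alpha$ and $1/2-\alpha-\ve$. Choose a smooth periodic $f$ equal to $\Gamma+\beta$ on the first and to $-\Gamma-1/\tau$ on the second. After adding a bump function supported between the arcs, $f$ has mean zero. Then $f=\kappa V'$ for a periodic $V$ satisfying \eqref{r:A}. As $r_{\ell,1/\tau}(\tau)=0$ for $\ell<1$, Lemma \ref{l:compare}, (ii) gives $2\tau v\le D_\tau(\alpha+\ve)$. The function $D_\tau$ is right-continuous, so $2\tau v_*\le D_\tau(\alpha)$.

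Finally, by \eqref{r:odd} and Proposition \ref{p:off},
\begin{equation}\label{r:gP}
2g_\tau(x)=dg_\tau([-x,x])=\sum_{\|k\rho\|\le x}P_k,\qquad0\le x<1/2.
\end{equation}
By \eqref{r:odd} we also have $g_\tau(x)\le0$ for $x<0$, and $g_\tau(1/2)\ge1/2$. This proves \eqref{r:bessel}.
\end{proof}

\section{Oscillation of the hull function and continued fractions}\label{s:osc}

Let $p_n/q_n$ be the convergents of $\rho$, where we omit $0/1$ if $\rho>1/2$, and put $\eta_n=|q_n\rho-p_n|$. We use the following standard facts \cite{Khinchin}. The numbers $q_n\rho-p_n$ alternate in sign, $\eta_n$ is strictly decreasing, $\eta_n\le1/q_{n+1}$ and $q_{n+2}\ge2q_n$. If $q_{n+1}$ is finite, then
\begin{equation}\label{r:cf}
q_{n+1}\eta_n+q_n\eta_{n+1}=1,\qquad\text{and so}\qquad q_{n+1}\eta_n\ge1/2.
\end{equation}
For a $1$-periodic function $\phi$, write
\begin{gather*}
\nabla\phi(x)=\phi(x+\rho)-\phi(x),\qquad\Delta\phi(x)=\nabla\phi(x)-\nabla\phi(x-\rho),\\
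M_q\phi(x)=\frac1q\sum_{k=0}^{q-1}\phi(x+k\rho).
\end{gather*}
We call a bounded function $\phi(x,t)$ \emph{admissible} if $\id+\phi(\cdot,t)\in\cH$ for all $t\ge0$, and $\partial_t\phi=c(x,t)\Delta\phi$ with $\delta^-\le c\le\delta^+$. Lemma \ref{l:gradient}, applied along each orbit $x+\rho\Z$, shows that $\osc\phi(t)$ is then non-increasing, and
\begin{equation}\label{r:grad}
\|\nabla\phi(t_0+t)\|_\infty\le\gamma(t)\osc\phi(t_0).
\end{equation}

\begin{lemma}\label{l:decay}
Let $\phi$ be admissible. For relatively prime $p,q$ with $q\ge1$,
\begin{equation}\label{r:step}
\osc\phi(t_0+t)\le\frac1q+|q\rho-p|+\frac q2\,\gamma(t)\osc\phi(t_0).
\end{equation}
For every finite $q_n$ and $s\ge0$,
\begin{equation}\label{r:exp}
\osc\phi(t_0+s/\delta^-)\le\frac3{q_n}+3e^{-s/q_n^2}\osc\phi(t_0).
\end{equation}
If $\osc\phi(t_0)\le\Lambda\,\Theta(\rho,s)$ with $\Lambda\ge1$, then
\begin{equation}\label{r:root}
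\osc\phi(t_0+s/\delta^-)\le6\Lambda^{1/2}\,\Theta(\rho,s).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=|q\rho-p|$. For $|k|\le q/2$, the point $k\rho$ is within $\eta/2$ of $kp/q$, and the latter points fill $q^{-1}\Z$ modulo $1$. Given $x,y$, we can therefore find $|k|\le q/2$ with $\{y+k\rho-x\}\le1/q+\eta$. As $\id+\phi$ is non-decreasing,
\[
\phi(x)\le\phi(y+k\rho)+\frac1q+\eta\le\phi(y)+\frac q2\|\nabla\phi\|_\infty+\frac1q+\eta.
\]
With \eqref{r:grad}, this gives \eqref{r:step}.

For $p/q=p_n/q_n$ and $t=q_n^2/\delta^-$, the right-hand side of \eqref{r:step} is at most $2/q_n+\frac15\osc\phi(t_0)$. Iterating this $\lfloor s/q_n^2\rfloor$ times gives \eqref{r:exp}.

For \eqref{r:root}, write $\Theta=\Theta(\rho,s)$, and let $n$ be the least index with $1/q_n\le\Lambda^{1/2}\Theta$. Then $q_n$ is finite, because $\Theta\ge1/q$ when $\rho$ has denominator $q$. If $n=0$, it suffices to note that $\osc\phi\le1$. Otherwise $e^{-s/q_n^2}\le q_{n-1}\Theta<\Lambda^{-1/2}$, and we apply \eqref{r:exp}.
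\end{proof}

The next lemma lets us treat all the scales $q_n$ during the same time interval, although the equation is nonlinear. Its second claim is a form of the Denjoy-Koksma inequality.

\begin{lemma}\label{l:average}
Let $h\in\cH$ and $\psi(\cdot,t)=\Phi_th-\id$. Then $M_q\psi$ is admissible for every $q\ge1$. For finite $q_n$, we have $\osc M_{q_n}\psi\le2/q_n$ at all times.
\end{lemma}

\begin{proof}
Clearly $\id+M_q\psi\in\cH$. Let $s_+=\rho+\nabla\psi(x+(q-1)\rho)$ and $s_-=\rho+\nabla\psi(x-\rho)$. By telescoping,
\[
q\,\partial_tM_q\psi(x)=W'(s_+)-W'(s_-),\qquad q\,\Delta M_q\psi(x)=s_+-s_-,
\]
so $M_q\psi$ is admissible by the mean value theorem.

Now let $p/q=p_n/q_n$ and $R(x)=\frac1q\sum_{k=0}^{q-1}\psi(x+kp/q)$. As $R$ has period $1/q$ and $\id+R$ is non-decreasing, $\osc R\le1/q$. Let $e_-$, $e_+$ and $\bar e$ be the minimum, maximum and mean of the numbers $k(\rho-p/q)$, $0\le k<q$. Monotonicity of $\id+\psi$ gives
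\[
R(x+e_-)+e_-\le M_q\psi(x)+\bar e\le R(x+e_+)+e_+.
\]
Since $e_+-e_-\le\eta_n\le1/q$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:osc}]
The first bound is \eqref{r:step} for $\psi=M_1\psi$. For the second, put $s=\delta^-\tau/3$ and $\Theta=\Theta(\rho,s)$. If $s<1$, then $\Theta\ge1/e$ and there is nothing to prove. Otherwise choose $N$ with $q_N\le\sqrt s<q_{N+1}$, so that
\[
s^{-1/2}\le1/q_N\le3\Theta.
\]
Let $\phi_n=M_{q_n}\psi$. For $n<N$ put $\Lambda_n=\sqrt s/q_{n+1}\ge1$. By Lemma \ref{l:average}, and \eqref{r:exp} with the denominator $q_{n+1}$,
\[
\osc\phi_n(\tau/3)\le\frac3{q_{n+1}}+\frac6{q_n}e^{-s/q_{n+1}^2}\le16\Lambda_n\Theta.
\]
Then \eqref{r:root} gives $\osc\phi_n(2\tau/3)\le24\Lambda_n^{1/2}\Theta$, and \eqref{r:grad} gives
\[
q_{n+1}\|\nabla\phi_n(\tau)\|_\infty\le10\Lambda_n^{-1/2}\Theta.
\]
We have $M_{q_{n+1}}\phi_n=M_{q_n}\phi_{n+1}$, and $\|\phi-M_q\phi\|_\infty\le\frac q2\|\nabla\phi\|_\infty$ for any $\phi$. Hence at time $\tau$,
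\[
\osc\phi_n\le\osc\phi_{n+1}+10\Lambda_n^{-1/2}\Theta.
\]
As $q_{n+2}\ge2q_n$, we have $\sum_{n<N}\Lambda_n^{-1/2}\le2/(1-2^{-1/2})<7$. Finally $\phi_0=\psi$ and $\osc\phi_N\le2/q_N\le6\Theta$, so $\osc\psi(\tau)\le76\,\Theta$.
\end{proof}

For the rest of the section, $\psi(\cdot,t)=g_t-\id$.

\begin{lemma}\label{l:lower}
Let $q=q_n$ be finite, $Q=q_{n+1}$, and $Y=4\pi^2\delta^+\tau/Q^2$. Then
\begin{equation}\label{r:low1}
E(\rho,\tau)\ge\frac{1-Y}{4q}.
\end{equation}
If $Q$ is finite, then also
\begin{equation}\label{r:low2}
E(\rho,\tau)\ge\frac{e^{-Y}}{8\pi q}-\frac1{q_{n+2}}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\eta=\eta_n$. Integration by parts and Proposition \ref{p:off} give
\[
\frac2\pi E(\rho,\tau)\ge\int_0^1\psi(x,\tau)\sin(2\pi qx)\,dx=\frac1{2\pi q}\sum_kP_k\cos(2\pi k\eta)\ge\frac{1-4\pi^2\delta^+\tau\eta^2}{2\pi q},
\]
which implies \eqref{r:low1}.

For \eqref{r:low2}, we show that along a suitable orbit $M_q\psi$ is almost odd about two points, and place a sine wave below it between them. Write $\eta'=\eta_{n+1}$, and choose $\omega=\pm\rho$ so that $q\omega\equiv\eta$ and $Q\omega\equiv-\eta'$ modulo $1$. For $j\in\Z+1/2$ put
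\[
x_j=\frac{\eta'-\eta}2+\Big(j+\frac12\Big)\omega,\qquad S_j(t)=\sum_{i=0}^{q-1}\psi(x_j+i\omega,t).
\]
By Lemma \ref{l:average}, $\dot S_j=c_j\Delta S_j$ with $\delta^-\le c_j\le\delta^+$.

By \eqref{r:odd} we have $\psi(x)+\psi(-x)\ge0$, so monotonicity gives $\psi(x)+\psi(y)\ge-\{x+y\}$. Pairing the $i$-th term of $S_j$ with the $(q-1-i)$-th term of $S_{j'}$, we obtain $S_j+S_{j'}\ge-q\{\eta'+(j+j')\omega\}$. In particular, at all times,
\begin{equation}\label{r:reflect}
S_j+S_{-j}\ge-q\eta',\qquad S_j+S_{Q-j}\ge0.
\end{equation}
Next, $S_{j+1}-S_j=\psi(x_j+\eta)-\psi(x_j)\ge-\eta$. As $x_{-1/2}\in[-\eta,0)$, we have $S_{1/2}(0)-S_{-1/2}(0)=1-\eta$. By \eqref{r:reflect} and \eqref{r:cf}, $2S_{1/2}(0)\ge1-\eta-q\eta'=(Q-1)\eta$. Thus for $0<j\le Q/2$,
\[
S_j(0)\ge\Big(\frac Q2-j\Big)\eta\ge\frac{Q\eta}{2\pi}\sin\frac{2\pi j}Q\ge\frac1{4\pi}\sin\frac{2\pi j}Q.
\]

Let $B_j(t)=\frac1{4\pi}e^{-4\pi^2\delta^+t/Q^2}\sin(2\pi j/Q)$ and $w_j=B_j-S_j-q\eta'$. In the range $0<j\le Q/2$ we have $B_j\ge0$ and $\Delta B_j=-4\sin^2(\pi/Q)B_j$. Hence $w_j(0)\le0$ and $\dot w_j\le c_j\Delta w_j$ in this range. By \eqref{r:reflect}, $w_j+w_{-j}\le0$ and $w_j+w_{Q-j}\le0$. Suppose $w_j>0$ for some $j$ in the range. Then $j\ne Q/2$, and a neighbour of $j$ outside the range is $-j$ or $Q-j$, where $w$ is negative. So the maximum principle applies, and $w_j\le0$ throughout the range. As $Q\ge2$, the range contains a $j$ with $\sin(2\pi j/Q)\ge1/2$. For this $j$,
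\[
qE(\rho,\tau)\ge S_j(\tau)\ge\frac{e^{-Y}}{8\pi}-q\eta'.
\]
Since $\eta'\le1/q_{n+2}$, this proves \eqref{r:low2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:error}]
The upper bounds follow from Proposition \ref{p:osc} and \eqref{r:odd}. For the lower bound, let $n$ attain the maximum in $\Theta(\rho,48\pi^2\delta^+\tau)$. In the notation of Lemma \ref{l:lower}, this maximum is $e^{-12Y}/q$. Since $48\pi^2<500$, it suffices to show that $E\ge e^{-Y}/(50q)$. For $Y\le1/2$ this follows from \eqref{r:low1}. For $Y>1/2$, the choice of $n$ and $q_{n+3}\ge2Q$ give $e^{-3Y}/q_{n+2}\le e^{-12Y}/q$. Then by \eqref{r:low2},
\[
E(\rho,\tau)\ge\frac{e^{-Y}}q\Big(\frac1{8\pi}-e^{-8Y}\Big)\ge\frac{e^{-Y}}q\Big(\frac1{8\pi}-e^{-4}\Big)\ge\frac{e^{-Y}}{50q}.
\]

It remains to prove \eqref{r:attained}, whose left-hand side is at most $E(\rho,\tau)$. For irrational $\rho$ we have $E(\rho,\tau)\to0$ by \eqref{r:twosided}, while $E(\rho,\tau)\ge g_\tau(0)\ge\frac12(1+24\delta^+\tau)^{-1/2}$ by \eqref{r:gP} and Proposition \ref{p:off}. So \eqref{r:grad} gives
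\[
\|\nabla\psi(\tau)\|_\infty\le2\gamma(\tau/2)E(\rho,\tau/2)=o(\tau^{-1/2})=o(E(\rho,\tau)).
\]
Every orbit of the rotation by $\rho$ enters the middle third of $(\alpha_1,\alpha_2)$ within a bounded number of steps. Since $\sup\psi=E$, this middle third contains a point $x$ with $g_\tau(x)-x\ge(1-o(1))E(\rho,\tau)$. For large $\tau$ we have $g_\tau(x)\in(\alpha_1,\alpha_2)$. Every $\alpha<g_\tau(x)$ has $D_\tau(\alpha)\le x$, and we conclude by letting $\alpha$ increase to $g_\tau(x)$.
\end{proof}

\section{General site potentials}\label{s:general}

We first show that for irrational $\rho$ the on-phase relaxes to a single equilibrium. The existence part of the lemma is the usual gradient flow argument \cite{KLR,SL}.

\begin{lemma}\label{l:limit}
For every $\rho$, the flow $\Psi_t$ has a fixed point in $\cH$. If $\rho$ is irrational and $h\in\cH$, then there is a right-continuous fixed point $H\in\cH$ such that for every $\ve>0$ and all large $t$,
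\begin{equation}\label{r:trap}
H(\cdot-\ve)\le\Psi_th\le H(\cdot+\ve).
\end{equation}
\end{lemma}

\begin{proof}
The energy $\int_0^1[W(h(x+\rho)-h(x))-\kappa V(h(x))]\,dx$ is bounded on $\cH$. Along $h_t=\Psi_th$, its derivative is $-\int_0^1(\partial_th_t)^2dx$. So $\partial_th_t\to0$ in $L^2(0,1)$ along a sequence $t_n\to\infty$. By Helly's theorem we may assume that $h_{t_n}-m_n$ converges pointwise, for suitable integers $m_n$. Let $H\in\cH$ be the right-continuous version of the limit. It satisfies $\cN H+\kappa V'(H)=0$ almost everywhere, and hence everywhere.

Let $\rho$ be irrational. We claim that $H$ is strictly increasing. Suppose $H(x_1)=H(x_2)$ with $x_1<x_2$. Subtracting the equations at $x_1$ and $x_2$, and using that $W'$ is strictly increasing, we find $H(x_1\pm\rho)=H(x_2\pm\rho)$. By induction $H$ is constant on each interval $(x_1,x_2)+k\rho+l$ with $k,l\in\Z$. These intervals cover $\R$, so $H$ is constant, which is impossible.

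Fix $\ve>0$ and a $1$-periodic set $X$ of continuity points of $H$, finite modulo $1$, which meets every interval of length $\ve/2$. By strict monotonicity, for large $n$ we have $H(\xi-\ve/2)\le h_{t_n}(\xi)-m_n\le H(\xi+\ve/2)$ for all $\xi\in X$. As $h_{t_n}$ is non-decreasing, it follows that
\[
H(\cdot-\ve)+m_n\le h_t\le H(\cdot+\ve)+m_n
\]
at $t=t_n$. Both bounds are fixed points, so this holds for all $t\ge t_n$. Taking means with $\ve=1/3$ shows that $m_n$ is eventually constant, and we add this constant to $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:general}]
(i) Let $H$ be a fixed point of $\Psi_t$, let $h\in\cH$, and put $c=\mean h-\mean H$. By \eqref{r:half}, $H(\cdot+c-1)\le h\le H(\cdot+c+1)$. These inequalities are preserved by $\Psi_\tau$, so $|\mean{\Psi_\tau h}-\mean h|\le1$. As $\Phi_\tau$ preserves the mean, \eqref{r:v} gives $|2\tau v|\le1$.

Now put $\ve=80\,\Theta(\rho,\delta^-\tau/3)$. By Proposition \ref{p:osc}, $\Phi_\tau h$ lies between $\id+\mean h-\ve$ and $\id+\mean h+\ve$. For any constant $c$, the function $\id+c$ is a translate of $\id$, so $\mean{\Psi_\tau(\id+c)}=c+A(\tau)$. Therefore $|\mean{Th}-\mean h-A(\tau)|\le\ve$ for all $h\in\cH$, and we apply \eqref{r:v}.

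(ii) Let $H$ be given by Lemma \ref{l:limit} for $h=\id$. By \eqref{r:trap}, $A(t)\to\mean H$. The claim follows from (i), because $\Theta(\rho,s)\to0$ as $s\to\infty$.

(iii) Put $y_0=(\Gamma-\Gamma')/(2\delta^+)<1/2$. Take $0<\ve<y_0\|\rho\|/4$ so small that $b=1/2+\alpha+2\ve<1$. Choose a smooth periodic $f$ with
\[
f=\Gamma'\ \text{on }[\ve,b-\ve],\qquad f\le\Gamma'\ \text{on }[b-\ve,b],\qquad f=-\Gamma\ \text{on }[b,1].
\]
We use its values on $(0,\ve)$ to make its mean zero, and define $V$ by $\kappa V'=f$. Let $H$ be as in (ii). Since $\id\le\lceil\cdot\rceil$, Proposition \ref{p:on} with $a=0$, $\ell=1-b$ and $\beta=0$ gives $\Psi_t\id\le b+\lfloor\cdot\rfloor+2e^{-\delta^-t}$. By \eqref{r:trap}, $H\le b+\lfloor\cdot\rfloor$.

Let $0\le x<\|\rho\|$ and $y=b-H(x)\ge0$. Then $H(x+\rho)\le b$ and $H(x-\rho)\le b-1$. If $y<y_0$, then $H(x)\in[\ve,b]$, and
\[
0=\cN H(x)+f(H(x))\le W'(y)-W'(1-y)+\Gamma'\le-\Gamma+2\delta^+y+\Gamma'<0,
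\]
a contradiction. Thus $y\ge y_0$ for all such $x$, and
\[
A(\infty)=\mean H\le b-\tfrac12-y_0\|\rho\|\le\alpha-\tfrac12y_0\|\rho\|.\qedhere
\]
\end{proof}

\section{Proofs of Corollaries \ref{c:asym} and \ref{c:work}}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{c:asym}]
(i) By \eqref{r:gP}, $2g_\tau(0)=\sum_{k\rho\in\Z}P_k$. If $q$ is finite and $j\ge1$, then $P_{jq}$ is at most the average of $P_k$ over $(j-1)q<k\le jq$. So in all cases $2g_\tau(0)\le P_0+1/q\le\gamma(\tau)+1/q$. The hypothesis then gives $g_\tau(0)<\alpha-r$, and $D_\tau(\alpha-r)>0$ by right-continuity of $g_\tau$.

(ii) By Proposition \ref{p:off}, $g_\tau$ is constant between consecutive points of $q^{-1}\Z$, so $D_\tau$ takes values in $q^{-1}\Z$. By \eqref{r:simple} with $p/q=\rho$, both $D_\tau(\alpha-r)$ and $D_\tau(\alpha)$ are within $1/(2q)+o(1)$ of $\alpha$. For large $\tau$, the only such point of $q^{-1}\Z$ is $\lfloor q\alpha+1/2\rfloor/q$.

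(iii) The limit follows from Theorem \ref{t:main}, since $E\to0$ and $r\to0$. By \eqref{r:twosided}, it suffices to prove the equivalence for $\Theta$. If $q_{n+1}\le Cq_n^\nu$, then
\[
\Theta(\rho,s)\le\sup_{Q>0}\,(C/Q)^{1/\nu}e^{-s/Q^2}\le C^{1/\nu}s^{-1/(2\nu)}.
\]
The converse follows from $\Theta(\rho,q_{n+1}^2)\ge1/(eq_n)$. The last claim now follows from \eqref{r:main} and $r\le2e^{-\delta^-\tau}$.

(iv) For almost every $\rho$, the ratio $(\ln q_n)/n$ stays between positive constants. Moreover, the $n$-th partial quotient is $\mathcal O(n^{1+\ve})$ for every $\ve>0$, and exceeds $n\ln n$ infinitely often \cite[Theorems 30 and 31]{Khinchin}. The upper bound on the partial quotients gives
\[
\Theta(\rho,s)\le C\sup_{Q\ge2}Q^{-1}(\ln Q)^{1+\ve}e^{-s/Q^2}=\mathcal O\big(s^{-1/2}(\ln s)^{1+\ve}\big).
\]
The lower bound shows that $\Theta(\rho,s)s^{1/2}/\ln s$ is unbounded along $s=q_{n+1}^2$.
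\end{proof}

\begin{proof}[Proof of Corollary \ref{c:work}]
By Corollary \ref{c:asym}, there is $C_1$ such that
\[
E(\rho,\tau)+2e^{-\delta^-\tau}\le C_1\tau^{-\theta}\qquad\text{for all }\tau>0.
\]
Here $\theta=1/2$ for $\rho$ of bounded type, and any $0<\theta<1/2$ is allowed for almost every $\rho$.

(i) At $\tau_1=(2C_1/\alpha)^{1/\theta}$, the bound \eqref{r:main} gives $v\ge\alpha/(4\tau_1)$. Hence $v_{\max}\ge c\alpha^{1+1/\theta}$. By Theorem \ref{t:general}, (i), an efficient $\tau$ satisfies $1/\tau\ge2v\ge v_{\max}$.

(ii) We apply Lemma \ref{l:compare}, (ii) with $\ell=1/2-2\alpha$ and $\beta=\Gamma$. By \eqref{d:r}, the number $y$ defined there satisfies
\[
y\le2\alpha\vee(1/2-\Gamma\tau)\qquad\text{and}\qquad y\le2\alpha+2e^{-\delta^-\tau}.
\]
Since $|\cN|\le\Gamma$, we have $g_\tau(0)\ge1/2-\Gamma\tau$. Put $\tau_0=1/(512\,\delta^+\alpha^2)$. For $\tau\le\tau_0$ and $\alpha\le1/8$ we also have $g_\tau(0)\ge\frac12(1+24\delta^+\tau)^{-1/2}\ge2\alpha$. Thus $g_\tau(0)\ge y$, and so $v\le0$, for all $\tau\le\tau_0$. For $\tau>\tau_0$,
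\[
2\tau v\le y+E(\rho,\tau)\le2\alpha+C_1\tau_0^{-\theta}\le C_2\alpha^{2\theta}.
\]
Hence $v_{\max}\le C\alpha^{2+2\theta}$, and an efficient $\tau$ satisfies
\[
\tau_0<\tau\le C_2\alpha^{2\theta}/v_{\max}\le C\alpha^{2\theta-1-1/\theta}.
\]
Taking $\theta=1/2$, respectively $\theta$ close to $1/2$, gives all the claims.
\end{proof}

\section{Discussion}

Two questions remain open. First, when $r>0$, Theorem \ref{t:main} determines $v_*$ only up to a shift of $\alpha$ by $r\le2e^{-\delta^-\tau}$. For $\beta>0$ this concerns a bounded range of $\tau$, in which we have no exact formula. Second, the sharpness of the error term refers to the class \eqref{r:A}, and the potentials which approach the infimum depend on $\tau$. For a single potential, Theorem \ref{t:general} gives the leading term of the speed, but we have not estimated how fast $A(t)$ converges. Nor do we know whether the bound $1/\tau\ge c\alpha^3$ in Corollary \ref{c:work}, (i) can be improved to $c\alpha^2$ without a further condition on $V$.

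The proof of Theorem \ref{t:main} treats the two phases separately, so it also applies when they have different lengths. One then evaluates $D$ at the length of the off-phase and $r$ at the length of the on-phase, and divides by the total period. All our arguments rely on order preservation, and they do not apply to non-convex interactions or to weakly damped chains.

\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable, \emph{J. Differential Equations} 246 (2009), 4268--4283; arXiv:1306.1278.

\bibitem{FBG} L. M. Flor\'{\i}a, C. Baesens and J. G\'omez-Garde\~nes, The Frenkel-Kontorova model, in \emph{Dynamics of Coupled Map Lattices and of Related Spatially Extended Systems}, Lecture Notes in Phys. 671, Springer, 2005, 209--240.

\bibitem{FMFF} L. M. Flor\'{\i}a, P. J. Mart\'{\i}nez, S. Flach and M. V. Fistul, Directed transport of modulated structures in the Frenkel-Kontorova model with a pulsating coupling, \emph{Physica D} 187 (2004), 100--107.

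\bibitem{Khinchin} A. Ya. Khinchin, \emph{Continued Fractions}, Dover, 1997.

\bibitem{KLR} H. Koch, R. de la Llave and C. Radin, Aubry-Mather theory for functions on lattices, \emph{Discrete Contin. Dynam. Systems} 3 (1997), 135--151.

\bibitem{MBO} B. Merriman, J. K. Bence and S. J. Osher, Motion of multiple junctions: a level set approach, \emph{J. Comput. Phys.} 112 (1994), 334--363.

\bibitem{Middleton} A. A. Middleton, Asymptotic uniqueness of the sliding state for charge-density waves, \emph{Phys. Rev. Lett.} 68 (1992), 670--673.

\bibitem{Qin} W.-X. Qin, Existence of dynamical hull functions with two variables for the ac-driven Frenkel-Kontorova model, \emph{J. Differential Equations} 255 (2013), 3472--3490.

\bibitem{RS} B. Rabar and S. Slijep\v{c}evi\'{c}, The transport speed and optimal work in pulsating Frenkel-Kontorova models, \emph{Comm. Math. Phys.} 371 (2019), 399--423; arXiv:1512.04345.

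\bibitem{Reimann} P. Reimann, Brownian motors: noisy transport far from equilibrium, \emph{Phys. Rep.} 361 (2002), 57--265.

\bibitem{SL} X. Su and R. de la Llave, Percival Lagrangian approach to Aubry-Mather theory, arXiv:1104.2636.

\end{thebibliography}

\end{document}
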